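\documentclass[twoside,a4paper,reqno,11pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\G}{\Gamma}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fu}{\mathfrak u}
\newcommand{\cV}{\mathcal V}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Representation varieties of Fuchsian groups]{The dimension of representation varieties of Fuchsian groups, and random generation of exceptional groups}
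\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the dimension of the variety of homomorphisms from any co-compact oriented Fuchsian group to any simple adjoint algebraic group in good characteristic. We deduce that every such Fuchsian group randomly generates $E_7(q)$ and $E_8(q)$, for suitable powers $q$ of each good prime not dividing its elliptic orders.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines the dimension of the representation variety $\Hom(\G,G)$, where $\G$ is a Fuchsian group and $G$ is a simple algebraic group of adjoint type in good characteristic. The answer is then applied to random generation of the finite exceptional groups.

The tangent spaces of $\Hom(\G,G)$ were computed by Weil \cite{We}. His formula gives the dimension near any representation with no invariants on the dual of the Lie algebra. The difficulty is that whole components may consist of reducible representations, and on these the tangent spaces can be too large.

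For groups of genus at least 2, Liebeck and Shalev \cite{LSh} found the dimension by counting homomorphisms to finite groups of Lie type. For genus 0 and 1, and in particular for triangle groups, there are partial results. Larsen and Lubotzky \cite{LL} gave asymptotic estimates in characteristic zero. Liebeck, Shalev and Tiep \cite{LST} used character bounds to prove an exact formula for exceptional groups when the elliptic orders are coprime to 30 and to the characteristic. They also estimated the dimension up to a bounded error for classical groups of large rank, when $\G$ has measure greater than 2. Larsen, Taylor and Tiep \cite{LTT} obtained the exact dimension for $GL_n$ when $n$ is large, the characteristic is coprime to the elliptic orders, and $\G$ lies outside a list of 32 groups.

To state our results, let
\[
\G=\langle a_1,b_1,\ldots,a_g,b_g,x_1,\ldots,x_d \mid x_1^{m_1}=\cdots=x_d^{m_d}=1,\ \prod_{j=1}^g[a_j,b_j]\,x_1\cdots x_d=1\rangle,
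\]
where all $m_i\ge 2$. Put
\[
\kappa=2g-2+d,\qquad \mu=\kappa-\sum_{i=1}^d\frac1{m_i},
\]
and assume that $\mu>0$. These are the co-compact orientation-preserving Fuchsian groups, and we refer to them simply as Fuchsian groups. Throughout, $\KK$ is an algebraically closed field, and characteristic 0 counts as good. Write $J_m(G)=\{x\in G:x^m=1\}$.

Let $A_k$ be the space of holomorphic automorphic forms of weight $2k$ for $\G$. For a connected reductive group $H$ of rank $r$ with exponents $e_1,\ldots,e_r$, define
\[
\beta(H)=\sum_{j=1}^r\dim A_{e_j+1}.
\]
Here the exponent 0 occurs $z(H):=\dim Z(H)$ times. An explicit formula for $\beta(H)$ is given in (\ref{beta}).

\begin{thm}\label{main}
Let $\G$ be a Fuchsian group, and let $G$ be a simple adjoint algebraic group over $\KK$ in good characteristic. Then
\[
\dim\Hom(\G,G)=(2g-1)\dim G+\sum_{i=1}^d\dim J_{m_i}(G)=\dim G+2\beta(G).
\]
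\end{thm}

There is no condition on the genus, the measure or the rank, and the characteristic may divide the $m_i$. For oriented groups, this extends the formula of \cite[Theorem 1.8]{LST} to all types and all elliptic orders, and shows that the error term in \cite[Theorem 5.1]{LST} is zero. The group must be adjoint: the $(2,3,7)$ triangle group has no non-trivial homomorphism to $SL_2(\C)$, whereas the formula would give dimension 1.

The upper bound in Theorem \ref{main} is the case $P=G$ of the next result, which also controls the reducible representations.

\begin{thm}\label{red}
Let $\G$ and $G$ be as in Theorem $\ref{main}$, and let $P$ be a parabolic subgroup of $G$ with Levi factor $L$. The homomorphisms $\G\to G$ whose image lies in a conjugate of $P$ form a closed subvariety of dimension at most
\[
\dim G+\beta(G)+\beta(L).
\]
\end{thm}

Every characteristic is good for type $A$. We therefore obtain a version of \cite[Corollary 1.2(ii)]{LST} with no hypothesis on $\mu$, $n$ or $\KK$.

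\begin{cor}\label{gl}
Let $n\ge2$, and let $n_i$ be the remainder of $n$ on division by $m_i$. Then
\[
\dim\Hom(\G,GL_n(\KK))=(1+\mu)n^2+1-\sum_{i=1}^d\frac{n_i(m_i-n_i)}{m_i}-c,
\]
where $c=0$ if $n$ is odd, and $0\le c\le 2d$ if $n$ is even.
\end{cor}

A second consequence concerns lifting to characteristic zero.

\begin{cor}\label{lift}
Let $G$ be simple and adjoint, and let $p$ be a good prime not dividing $m_1\cdots m_d$. Let $\rho:\G\to G(\overline{\F}_p)$ be such that the class of each $\rho(x_i)$ has dimension $\dim J_{m_i}(G)$. Then the scheme $\Hom(\G,G)$ is flat over $\Z$ and a local complete intersection at $\rho$. Moreover $\rho$ lifts to $G(\mathcal O)$, where $\mathcal O$ is the ring of integers of a finite extension of $\Q_p$.
\end{cor}

We turn to random generation. Let $G(q)$ be the untwisted finite simple group of the same type as $G$ over $\F_q$. Let $P_\G(G(q))$ be the proportion of homomorphisms $\G\to G(q)$ that are surjective.

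\begin{thm}\label{gen}
Let $\G$ be a Fuchsian group, and suppose that one of the following holds:
\begin{itemize}
\item[(a)] $G$ has type $E_7$ or $E_8$;
\item[(b)] $G$ has type $F_4$, and $\G$ is not the triangle group $(2,4,5)$ or $(2,5,5)$;
\item[(c)] $G$ has type $E_6$ or $G_2$, and $m_i\ge6$ for all $i$.
\end{itemize}
Then there is a positive integer $e$ such that, for
\[
\mathcal Q=\{p^{ea}: p \hbox{ a good prime},\ p\nmid m_1\cdots m_d,\ a\ge1\},
\]
we have $\lim_{q\to\infty,\,q\in\mathcal Q}P_\G(G(q))=1$.
\end{thm}

For triangle groups, the field sizes can be given by congruences in almost all characteristics.

\begin{thm}\label{tri}
Let $\G$ be a triangle group satisfying one of {\rm (a)--(c)}. There is a number $p_0$ such that $P_\G(G(q))\to1$ as $q\to\infty$ through the powers of primes $p>p_0$ with $q\equiv\pm1\pmod{2m_i}$ for each $i$.
\end{thm}

For example, $F_4(q)$, $E_7(q)$ and $E_8(q)$ are randomly $(2,3,7)$-generated when $p>p_0$ and $q\equiv\pm1\pmod 7$.

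In genus at most 1, random generation of exceptional groups was proved in \cite[Theorem 1.9]{LST} for $m_1\cdots m_d$ coprime to 30. That result has the advantage of an explicit set of field sizes in every good characteristic. Larsen, Lubotzky and Marion \cite{LLM1,LLM2} proved, for most triangle groups and most types, that surjections onto $G(p^{ea})$ exist when $p$ exceeds an unspecified bound.

Our proofs use no character theory. The shape of Theorem \ref{red} is suggested by the Hitchin fibration: $\beta(G)$ is the dimension of the Hitchin base (see \cite{ALS}), and the nilpotent cone is Lagrangian (see \cite[\S2.10]{BD}). For general linear groups, related estimates are due to Crawley-Boevey \cite{CB} and Crawley-Boevey and Shaw \cite{CBS}. We argue directly on the representation variety, pairing the obstructions to deforming a representation inside a parabolic subgroup with infinitesimal motions of that subgroup. In positive characteristic this needs a rationality result over imperfect fields (Lemma \ref{rat}). The lower bound uses the principal homomorphism, as in \cite{LL,LLM1}, and holds in every characteristic. We do not prove the upper bound in bad characteristic, and we do not treat non-oriented groups.

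\section{Elements of given order and automorphic forms}

For a root system $\Phi$ with exponents $e_j$, put
\[
N(\Phi)=\tfrac12|\Phi|=\sum_j e_j,\qquad N_m(\Phi)=\sum_j\lfloor e_j/m\rfloor .
\]
Thus $N_m(\Phi)$ is the number of positive roots of height divisible by $m$.

\begin{thm}[Lawther \cite{Law}]\label{law}
If $G$ is simple and adjoint with root system $\Phi$, in any characteristic, then $\dim J_m(G)=2N(\Phi)-2N_m(\Phi)$.
\end{thm}

For a homomorphism $\tau:\Z\Phi\to\Z/m$, write $\Phi_\tau=\Phi\cap\ker\tau$. Applying Theorem \ref{law} over $\C$ to each irreducible component gives, for every root system $\Phi$,
\begin{equation}\label{lawineq}
N(\Phi_\tau)\ge N_m(\Phi).
\end{equation}

By \cite[Theorem 2.23]{Sh} we have $\dim A_1=g$, and $\dim A_{e+1}=\kappa e+g-1-\sum_i\lfloor e/m_i\rfloor$ for $e\ge1$. So if $H$ has rank $r$ and root system $\Phi_H$, then
\begin{equation}\label{beta}
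\beta(H)=\kappa N(\Phi_H)-\sum_{i=1}^dN_{m_i}(\Phi_H)+(g-1)r+z(H).
\end{equation}
Together with Theorem \ref{law}, this gives the second equality in Theorem \ref{main}.

\begin{lem}\label{mono}
If $L$ is a Levi subgroup of a connected reductive group $H$, then $\beta(L)\le\beta(H)$.
\end{lem}

\begin{proof}
Let $f_j$ and $f'_j$ $(1\le j\le r)$ be basic invariants for the Weyl groups of $H$ and $L$ acting on $\C^r$, of degrees $d_j$ and $d'_j$. Then $f_j=F_j(f'_1,\ldots,f'_r)$ for weighted homogeneous polynomials $F_j$ whose only common zero is 0. Substituting automorphic forms into the $F_j$ gives a polynomial map $\bigoplus A_{d'_j}\to\bigoplus A_{d_j}$ whose fibre over 0 is $\{0\}$. Thus a single point is cut out by $\beta(H)$ equations in a space of dimension $\beta(L)$.
\end{proof}

Let $G$ be connected reductive, with maximal torus $T$ and root system $\Phi$. A \emph{local datum} is a pair $(s,Q)$, where $s\in T$ and $Q\supseteq T$ is a parabolic subgroup of $C_G(s)^\circ$. Write $U_Q$ for the unipotent radical of $Q$, and $\Psi\subseteq\Phi$ for the root system of its Levi factor. The datum has \emph{level $m$} if $\Psi=\Phi_\tau$ for some $\tau:\Z\Phi\to\Z/m$.

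\begin{lem}\label{cover}
Let $G$ be simple and adjoint in good characteristic. Every $x\in J_m(G)$ is conjugate to an element of $sU_Q$, for a local datum $(s,Q)$ of level $m$ with $s^m=1$.
\end{lem}

\begin{proof}
Let $p$ be the characteristic and write $m=m't$, where $t$ is the $p$-part of $m$ (with $t=1$ if $p=0$). We may assume that $x=su$, where $s\in T$, $s^{m'}=1$, $u\in H=C_G(s)^\circ$ and $u^t=1$. Then $\Phi_H=\Phi_{\tau'}$ for some $\tau':\Z\Phi\to\Z/m'$. If $t=1$, take $Q=H$.

Suppose $t>1$. As $p$ is good for $G$, it is good for $H$, and $\Z\Phi/\Z\Phi_H$ has no $p$-torsion \cite[I.4]{SS}. So every homomorphism $\tau:\Z\Phi_H\to\Z/t$ extends to $\Z\Phi$, and can be combined with $\tau'$. It therefore suffices to find a parabolic subgroup $Q$ of $H$ with $u\in U_Q$, whose Levi factor has root system conjugate to some $(\Phi_H)_\tau$. We may take $H$ to be simple, of any convenient isogeny type.

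Let $H$ be classical with natural module $V$, and put $\nu=u-1$. We find a flag with $t$ successive quotients, possibly zero, on each of which $u$ acts trivially. In type $A$, use the subspaces $\ker\nu^i$. In the other types $t$ is odd and the flag must be self-dual. For $t\ge3$ the subspace $V_1=\ker\nu\cap\operatorname{im}\nu^{t-2}$ is totally isotropic, with $V_1^\perp=\operatorname{im}\nu+\ker\nu^{t-2}$. So $u$ is trivial on $V_1$ and $V/V_1^\perp$, while $\nu^{t-2}=0$ on $V_1^\perp/V_1$. The flag now exists by induction on the odd integer $t$. Its stabilizer $Q$ is defined by a coweight $\lambda$ with $|\langle\alpha,\lambda\rangle|<t$ for all roots $\alpha$, and we take $\tau=\lambda$ modulo $t$.

Let $H$ be exceptional. If $t$ is at least the Coxeter number, take $Q$ to be a Borel subgroup and $\tau$ to be the height modulo $t$. Otherwise $t=p\ge5$. Let $\varrho$ be the half-sum of the positive roots. By \cite[\S6]{NPV}, the set $\{X\in\Lie H:X^{[p]}=0\}$ equals $H\cdot\Lie U_Q$, for a parabolic $Q$ whose Levi factor has root system conjugate to $\{\alpha:p\mid\langle\varrho,\alpha^\vee\rangle\}$. This system is $(\Phi_H)_\tau$ for $\tau(\alpha)=(\varrho,\alpha)$ modulo $p$, where short roots have squared length 2. There is a Springer homeomorphism respecting $p$th powers and unipotent radicals of parabolic subgroups \cite[appendices]{McN}, so $u$ is conjugate into $U_Q$.
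\end{proof}

\section{Fuchsian groups and representation varieties}

In the first two subsections, $G$ is a connected reductive group over $\KK$ of rank $r$, with maximal torus $T$, satisfying the following condition:
\begin{equation}\label{T}
G\le GL(V),\hbox{ and the trace form of $V$ is non-degenerate on }\fg=\Lie G.
\end{equation}
This holds for $GL_n$, for symplectic and special orthogonal groups when the characteristic is not 2, and for exceptional adjoint groups in good characteristic with $V=\fg$ (see \cite[I.5]{SS}). It passes to Levi subgroups.

Put $\ell=2g+d$. Groups act on $\ell$-tuples by conjugation, and we identify tangent spaces to a group with its Lie algebra by right translation. For a tuple $\rho=(\rho_i)$, the differential of the orbit map is $\delta_\rho\xi=(\xi-\Ad(\rho_i)\xi)_i$.

\subsection{Semisimplification over imperfect fields}

The first lemma is Richardson's tangent space argument \cite{Ri}. We need it also for the algebraic group $G[\ep]=G(\KK[\ep])$, where $\ep^2=0$.

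\begin{lem}\label{smooth}
Let $\mathcal G$ be $G$ or $G[\ep]$, and let $\rho\in\mathcal G^\ell$. The orbit map of $\rho$ is separable. Equivalently, $\Lie C_{\mathcal G}(\rho)=\ker\delta_\rho$.
\end{lem}

\begin{proof}
Let $A$ be $\End V$ or $(\End V)[\ep]$ respectively. By (\ref{T}), $\Lie\mathcal G$ has a $\mathcal G$-stable complement in $A$. The centralizer of $\rho$ in $A^\times$ is open in its centralizer in $A$, so the $A^\times$-orbit has tangent space $\delta_\rho(A)$. The tangent space to the $\mathcal G$-orbit therefore lies in $\delta_\rho(A)\cap(\Lie\mathcal G)^\ell=\delta_\rho(\Lie\mathcal G)$.
\end{proof}

Let $L\supseteq T$ be a Levi subgroup. A tuple $\sigma\in L^\ell$ is \emph{$L$-irreducible} if it lies in no proper parabolic subgroup of $L$. It then generates a $G$-completely reducible subgroup, so $M=C_G(\sigma)^\circ$ is reductive \cite{BMR1}. The torus $S=Z(L)^\circ$ is maximal in $M$, since a larger one would place $\sigma$ in a proper Levi subgroup of $L$. In particular
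\begin{equation}\label{cent}
\dim C_L(\sigma)=z(L).
\end{equation}

Kempf's theory \cite{Ke} gives rational destabilizing parabolic subgroups over perfect fields. Over imperfect fields this can fail; see \cite{BMR2} for a discussion. The next lemma shows that it is enough for the semisimplification to be rational. The leading term argument in its proof is modelled on \cite{RR}.

\begin{lem}\label{rat}
Let $F\supseteq\KK$ be a separably closed field, with algebraic closure $\Omega$. Let $P=LU$ be a parabolic subgroup with $T\subseteq L$, and let $\sigma\in L(F)^\ell$ be $L$-irreducible over $\Omega$. Suppose $\rho\in G(F)^\ell$ is $G(\Omega)$-conjugate to an element of $U^\ell\sigma$. Then there is a parabolic subgroup $P'=LU'$ such that $\rho$ is $G(F)$-conjugate to an element of $(U')^\ell\sigma$.
\end{lem}

\begin{proof}
We work over $\Omega$, and use the fact that an $F$-scheme of finite type with a smooth point has an $F$-point. If $\rho$ is conjugate to $\sigma$, then the scheme $\{h:h^{-1}\rho h=\sigma\}$ is smooth by Lemma \ref{smooth}, and we are done. Assume that this is not the case.

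Fix a conjugation-invariant norm on the cocharacters of $G$, given by an integral quadratic form. A cocharacter $\lambda$ defines a grading $\fg=\bigoplus\fg(k)$ and a parabolic subgroup $P_\lambda$. For $j\ge1$, let $U_{\lambda,j}$ be the normal subgroup of $P_\lambda$ generated by the root subgroups of weight at least $j$. With $M$ and $S$ as above, call $(\lambda,j)$ \emph{admissible} if $\lambda$ is a non-trivial cocharacter of $M$ and $\rho$ is conjugate into $U_{\lambda,j}^\ell\sigma$.

Admissible pairs exist by hypothesis, and each is $M$-conjugate to one with $\lambda$ in $S$. For a non-empty set $R$ of roots, the function $\min_{\alpha\in R}\langle\alpha,\lambda\rangle/|\lambda|$ on the cocharacters of $S$ attains its maximum if it takes a positive value \cite[\S2]{Ke}. As there are finitely many sets $R$, we can choose an admissible pair $(\lambda,j)$ with $j/|\lambda|$ maximal and $\lambda$ in $S$. Write
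\[
\rho'=h^{-1}\rho h=(u_i\sigma_i)_i,\qquad u_i=1+v_i+(\hbox{terms of weight}>j)\in U_{\lambda,j},
\]
where $v=(v_i)\in\fg(j)^\ell$. Let $\bar v$ be the image of $v$ in the $M$-module $\fg^\ell/\delta_\sigma(\fg)$.

\smallskip
\emph{Step 1: the stabilizer of $\bar v$ in $M$ lies in $P_\lambda$.}
Let $\lambda'$ be a non-trivial cocharacter of $M$ commuting with $\lambda$, and suppose that $\bar v$ involves only $\lambda'$-weights at least $j'$. We claim that $j'/|\lambda'|\le j/|\lambda|$.

Conjugating $\rho'$ by $U_{\lambda,j}$ changes $v$ by an arbitrary element of $\delta_\sigma(\fg(j))$. So we may assume that $v$ itself involves only $\lambda'$-weights at least $j'$. Then $(a\lambda+\lambda',aj+j')$ is admissible for large $a$. If the claim were false, we would have
\[
\frac{aj+j'}{|a\lambda+\lambda'|}\ge\frac{aj+j'}{a|\lambda|+|\lambda'|}>\frac j{|\lambda|},
\]
contrary to maximality.

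Taking $\lambda'=\lambda$ shows that $\bar v\ne0$. The vector $\bar v$ is unstable, so it has an optimal parabolic subgroup $P(\bar v)$ in $M$. This subgroup contains the stabilizer of $\bar v$, and each of its maximal tori contains an optimal cocharacter \cite{Ke}. Since $\lambda$ rescales $\bar v$, its image normalizes $P(\bar v)$, and hence lies in $P(\bar v)$. So some optimal cocharacter commutes with $\lambda$. By the claim, $\lambda$ is itself optimal, and $P(\bar v)=M\cap P_\lambda$.

\smallskip
\emph{Step 2: if $\delta_{\rho'}\xi\in\fg(\ge j)^\ell$, then $\xi\in(\fm\cap\fg(\ge0))+\fg(\ge j)$.}
Here $\fm=\Lie M$, which is $\ker\delta_\sigma$ by Lemma \ref{smooth}. Suppose that the lowest non-zero component $\xi_k$ of $\xi$ has weight $k<0$. The components of $\delta_{\rho'}\xi$ of weights $k$ and $k+j$ vanish, so for all $i$,
\[
\Ad(\sigma_i)\xi_k=\xi_k,\qquad \Ad(\sigma_i)\xi_{k+j}+[v_i,\xi_k]=\xi_{k+j}.
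\]
This says that $\xi_k+\ep\xi_{k+j}$ is fixed by the tuple $((1+\ep v_i)\sigma_i)_i$ in $G[\ep]$. By Lemma \ref{smooth}, it lies in the Lie algebra of the centralizer $C$ of that tuple. The image of $C^\circ$ in $G$ lies in $M$ and fixes $\bar v$, so it lies in $P_\lambda$ by Step 1. Hence $\xi_k\in\fg(\ge0)$, a contradiction.

Thus $\xi\in\fg(\ge0)$. Now $\delta_{\rho'}\xi\equiv\delta_\sigma\xi$ modulo $\fg(\ge j)^\ell$, so the components of $\xi$ of weight less than $j$ lie in $\fm$.

\smallskip
\emph{Step 3.} The scheme $\mathcal S=\{h'\in G:h'^{-1}\rho h'\in U_{\lambda,j}^\ell\sigma\}$ is defined over $F$, and contains the coset $h(M\cap P_\lambda)U_{\lambda,j}$. By Step 2, its tangent space at $h$ is no larger than that of the coset. So $\mathcal S$ is smooth at $h$, and has an $F$-point. Any parabolic subgroup $P'\subseteq P_\lambda$ with Levi factor $L$ now has the required property.
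\end{proof}

\subsection{A dimension bound}

For a local datum $(s,Q)$, define the smooth $G$-variety
\[
\widetilde C(s,Q)=\{(x,hQ)\in G\times G/Q: h^{-1}xh\in sU_Q\}.
\]
Fix local data $(s_i,Q_i)$ of levels $m_i$ $(1\le i\le d)$, and put $\cV=G^{2g}\times\prod_i\widetilde C(s_i,Q_i)$. Each point of $\cV$ has an underlying tuple $(a_j,b_j,x_i)\in G^\ell$. Let $\pi:\cV\to G$ send it to $\prod[a_j,b_j]\,x_1\cdots x_d$.

\begin{prop}\label{key}
Let $c\in Z(G)$, and let $Y$ be an irreducible closed subvariety of $\pi^{-1}(c)$. Let $\rho$ be the tuple underlying its geometric generic point. Let $P=LU$, with $T\subseteq L$, be a parabolic subgroup which is minimal subject to containing a conjugate of $\rho$. Then
\[
\dim Y\le\dim G-z(G)+\beta(G)+\beta(L).
\]
\end{prop}

\begin{proof}
\emph{Step 1: a field of definition.}
Let $F_0=\KK(Y)$, with algebraic closure $\Omega$, and let $y_0\in Y(F_0)$ be the generic point. A conjugate of $\rho$ lies in $U^\ell\sigma$, where $\sigma\in L(\Omega)^\ell$ is $L$-irreducible by the minimality of $P$.

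Choose matrix entries $f_1,\ldots,f_k$ which define an \'etale map $f$ from a non-empty open subset of the orbit $L\cdot\sigma$ to $\mathbb A^k_\Omega$. The image is open, so it contains a $\KK$-point. After conjugating by $L(\Omega)$, we may assume that $f$ is \'etale at $\sigma$ and $f(\sigma)\in\KK^k$. Then for any $\KK$-derivation $\partial$ defined on the entries of $\sigma$,
\begin{equation}\label{slice}
\partial\sigma\hbox{ tangent to }L\cdot\sigma\ \Longrightarrow\ \partial\sigma=0.
\end{equation}
Apply Lemma \ref{rat} to the separable closure of $F_0(\sigma)$, and replace $P$ by $P'$. We obtain a finite separable extension $F$ of $F_0(\sigma)$ and an element $h\in G(F)$ such that the tuple underlying $y=h^{-1}\cdot y_0$ lies in $U^\ell\sigma$.

\smallskip
\emph{Step 2: a smooth subvariety containing $y$.}
Suppose $(x,h'Q)\in\widetilde C(s,Q)$ and $x\in P$. The semisimple part $s'=h'sh'^{-1}$ of $x$ lies in $P$. So $P\cap C_G(s')^\circ$ and $h'Qh'^{-1}$ are parabolic subgroups of $C_G(s')^\circ$, and they share a maximal torus. Hence $h'\in P\,N_G(T)\,Q$.

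Replacing each datum by an $N_G(T)$-conjugate changes neither its level nor the isomorphism class of $\cV$. We may therefore assume that $y$ lies in
\[
\cV_P=P^{2g}\times\prod_{i=1}^d\widetilde C_i,\qquad \widetilde C_i=P\times^{P\cap Q_i}s_i(P\cap U_{Q_i}).
\]
This is a smooth, locally closed, $P$-stable subvariety of $\cV$, because $\Lie(P\cap Q_i)=\Lie P\cap\Lie Q_i$. Counting roots gives
\begin{equation}\label{dimVP}
\dim\cV_P=(2g+d)\dim P-\sum_{i=1}^d\bigl(r+N(\Psi_i)+N(\Psi_i\cap\Phi_L)\bigr).
\end{equation}

\smallskip
\emph{Step 3: obstructions give tangent vectors.}
Write $\fp=\Lie P$ and $\fu=\Lie U=\fp^\perp$. Let $\mathcal T$ be the kernel of $d\pi:T_y\cV_P\to\fp$, and let $\mathcal A$ be the orthogonal complement in $\fg$ of its image. For $\eta\in\fg$, write $\eta\cdot y\in T_y\cV$ for the infinitesimal action. We claim that every $\eta\in\mathcal A$ satisfies
\begin{itemize}
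\item[(i)] $(1-\Ad\gamma)\eta\in\fu$ for each entry $\gamma$ of the tuple underlying $y$;
\item[(ii)] $\eta\cdot y\in\mathcal T$.
\end{itemize}

The variations of $a_1$ and $b_1$ contribute $(1-\Ad\gamma)\fp$ to the image of $d\pi$, for $\gamma=a_1b_1a_1^{-1}$ and $\gamma=[a_1,b_1]a_1^{-1}$ respectively. So these two elements fix $\eta$ modulo $\fu$, and they generate $\langle a_1,b_1\rangle$. Proceed along the word defining $\pi$. At each stage the preceding part of the word fixes $\eta$ modulo $\fu$, and so can be ignored. The variations of $x_i$ include $(1-\Ad x_i)\fp$. This proves (i), and shows that $\eta$ is orthogonal to all variations of $x_i$ within $\widetilde C_i$.

By (i), the components of $\eta\cdot y$ at $a_j$ and $b_j$ are tangent to $P$. Consider the component at $\widetilde C_i$, and drop the index $i$. After conjugating by $P$, the point is $(x,Q)$ with $x\in s(P\cap U_Q)$. Put $\fq=\Lie Q$ and $\fu_Q=\Lie U_Q$. Then $\eta$ is orthogonal to $\fp\cap\fu_Q$. Since $x$ fixes $\eta$ modulo $\fu$, so does its semisimple part $s$, and hence $\eta\in\fg^s+\fu$. The orthogonal complement of $\fp\cap\fu_Q$ in $\fg^s$ is $\fu^s+\fq$. Therefore $\eta=\eta_1+\eta_2$ with $\eta_1\in\fu$ and $\eta_2\in\fq$.

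The vector $\eta_1\cdot(x,Q)$ is tangent to $\widetilde C_i$, since this variety is $P$-stable. The vector $\eta_2\cdot(x,Q)$ does not move $Q$, and it moves $x$ by $(1-\Ad x)\eta_2\in\fu_Q$. By (i) this element also lies in $\fp$, so the vector is again tangent to $\widetilde C_i$. Finally $d\pi(\eta\cdot y)=0$ because $c$ is central. This proves (ii).

\smallskip
\emph{Step 4: the count.}
Put $\mathcal E=\mathcal A+\fp$. For $\eta\in\mathcal E$ we have $\eta\cdot y\in\mathcal T$, and by (i) the image of $\eta\cdot y$ under the projection $\cV_P\to L^\ell$ is tangent to $L\cdot\sigma$.

Let $\mathcal D$ be the space of $\KK$-derivations $F\to\Omega$, which has dimension $\dim Y$. Consider the linear map
\[
\mathcal D\oplus\mathcal E\to\fg\oplus\mathcal T,\qquad(\partial,\eta)\mapsto(h^{-1}\partial h+\eta,\ \partial y-\eta\cdot y).
\]
Suppose $(\partial,\eta)$ is in its kernel. Differentiating $y_0=h\cdot y$ gives $\partial y_0=0$, so $\partial$ vanishes on $F_0$. Also $\partial y=\eta\cdot y$, so $\partial\sigma=0$ by (\ref{slice}). As $F$ is separable over $F_0(\sigma)$, we get $\partial=0$, and then $\eta=0$. Hence the map is injective.

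Now $\dim\mathcal T=\dim\cV_P-\dim\fg+\dim\mathcal A$. By (i), Lemma \ref{smooth} and (\ref{cent}), we have $\dim(\mathcal A\cap\fp)\le\dim\fu+z(L)$. It follows that
\[
\dim Y\le\dim\fg+\dim\mathcal T-\dim\mathcal E\le\dim\cV_P+\dim G-2\dim P+z(L).
\]
Substitute (\ref{dimVP}) and $\dim P=r+N(\Phi)+N(\Phi_L)$ to obtain
\begin{align*}
\dim Y\le\dim G&+\Bigl(\kappa N(\Phi)-\sum_iN(\Psi_i)+(g-1)r\Bigr)\\
&+\Bigl(\kappa N(\Phi_L)-\sum_iN(\Psi_i\cap\Phi_L)+(g-1)r+z(L)\Bigr).
\end{align*}
The data have levels $m_i$, so (\ref{lawineq}) applies in both $\Phi$ and $\Phi_L$. By (\ref{beta}), the two brackets are at most $\beta(G)-z(G)$ and $\beta(L)$ respectively.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{red}}\label{mainpf}

Let $G$ be simple and adjoint in good characteristic. We first prove Theorem \ref{red}. The set in question is closed because $G/P$ is complete. Let $X$ be one of its irreducible components.

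Write $G=\hat G/Z(\hat G)$, where $\hat G$ is one of the groups listed after (\ref{T}), and put $z_0=z(\hat G)$. Lift to $\hat G$ the finitely many local data provided by Lemma \ref{cover}. Every homomorphism $\G\to G$ is then the image of a point of one of the resulting varieties $\pi^{-1}(c)$, with $c\in Z(\hat G)$. Only finitely many $c$ occur, since for $GL_n$ the determinant of $c$ is fixed by the data. So one of these varieties has an irreducible closed subvariety $Y$ which dominates $X$ and is stable under multiplication of the $a_j$ and $b_j$ by $Z(\hat G)^\circ$. Thus $\dim X\le\dim Y-2gz_0$.

We can take the minimal parabolic subgroup in Proposition \ref{key} to lie in the preimage of $P$. Passing from $G$ and $L$ to their preimages increases each value of $\beta$ by $gz_0$. Proposition \ref{key} and Lemma \ref{mono} therefore give
\[
\dim Y\le\dim G+\beta(G)+\beta(L)+2gz_0.
\]
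This proves Theorem \ref{red}, and with it the upper bound in Theorem \ref{main}.

For the lower bound, let $p$ be any prime. Let $E$ be a finite extension of $\Q_p$ containing primitive $2m_i$th roots of unity $\xi_i$, and let $\mathcal O$ be its ring of integers. We construct $\rho_0:\G\to PGL_2(\mathcal O)$ such that $\rho_0(x_i)$ is represented by a matrix with eigenvalues $\xi_i^{\pm1}$.

If $g\ge1$, take the $x_i$ diagonal, with product ${\rm diag}(t,t^{-1})$. Take $a_1={\rm diag}(t^{-1},1)$, let $b_1$ interchange the basis vectors, and send the other generators to 1. If $g=0$, then $d\ge3$. Take
\begin{equation}\label{mats}
x_1=\begin{pmatrix}\xi_1&1\\0&\xi_1^{-1}\end{pmatrix},\qquad
x_{d-1}=\begin{pmatrix}\xi_{d-1}&0\\t&\xi_{d-1}^{-1}\end{pmatrix},
\end{equation}
and take $x_2,\ldots,x_{d-2}$ diagonal. The trace of $x_1\cdots x_{d-1}$ is a linear polynomial in $t$ with unit leading coefficient. Choose $t\in\mathcal O$ to make it $\xi_d+\xi_d^{-1}$, and put $x_d=(x_1\cdots x_{d-1})^{-1}$.

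Let $\rho:\G\to G(E)$ be the composite of $\rho_0$ with the principal homomorphism $PGL_2\to G$. Then $\rho(x_i)$ is conjugate to an element of $T$ acting on a root space of height $k$ by $\xi_i^{2k}$. So its class $C_i$ has dimension $\dim J_{m_i}(G)$. The last relation of $\G$ is given locally by $\dim G$ equations on $G^{2g}\times\prod C_i$. Hence $\rho$ lies on a component $X$ of $\Hom(\G,G)$ with
\[
\dim X\ge(2g-1)\dim G+\sum_i\dim J_{m_i}(G).
\]
The dimension of $\Hom(\G,G)$ depends only on the characteristic of $\KK$, so this settles characteristic 0.

The subgroup $\rho(\G)$ is bounded. After a finite extension of $E$, it is therefore conjugate into $G(\mathcal O)$ \cite[Proposition 8]{Se}, and we may assume that $X$ is defined over $E$. The closure of $X$ in the $\mathcal O$-scheme $\Hom(\G,G)$ is irreducible and flat. It has an $\mathcal O$-point, because $X$ is stable under conjugation. So its special fibre has dimension $\dim X$. This gives the lower bound in characteristic $p$, and completes the proof of Theorem \ref{main}. \qed

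\subsection{Deduction of Corollaries \ref{gl} and \ref{lift}}

The non-empty fibres of the map $\Hom(\G,GL_n)\to\Hom(\G,PGL_n)$ have dimension $2g$, and
\begin{equation}\label{jpgl}
\dim J_{m_i}(PGL_n)=n^2-\frac{n^2}{m_i}-\frac{n_i(m_i-n_i)}{m_i}.
\end{equation}
So Theorem \ref{main} gives $c\ge0$ in Corollary \ref{gl}.

For odd $n$, compose $\rho_0$ with the symmetric power representation $PGL_2\to SL_n$, which is defined over $\Z$. The multiplicities of the $m_i$th roots of unity as eigenvalues of $x_i$ differ by at most 1, so its class $C_i$ has dimension (\ref{jpgl}). For even $n$, add a trivial summand to the representation of dimension $n-1$. Then $\dim C_i$ falls short of (\ref{jpgl}) by at most 2. In both cases the last relation maps $GL_n^{2g}\times\prod C_i$ into $SL_n$. We obtain a component of dimension at least $2gn^2+\sum\dim C_i-(n^2-1)$, which specializes to characteristic $p$ as above. This proves Corollary \ref{gl}.

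In Corollary \ref{lift}, the schemes $J_{m_i}(G)$ are smooth over $\Z_p$ and the conjugacy classes are open in their fibres, because $p\nmid m_i$. Near $\rho$, the scheme $\Hom(\G,G)$ is cut out of $G^{2g}\times\prod J_{m_i}(G)$ by $\dim G$ equations. By Theorem \ref{main} it has codimension $\dim G$ in the special fibre. So these equations and $p$ form a regular sequence, which gives flatness and the complete intersection property. A closed point of the special fibre of a flat $\Z_p$-scheme of finite type lifts over a finite extension, and the corollary follows. \qed

\section{Probabilistic generation of exceptional groups}

In this section $G$ is an exceptional adjoint group of rank $r$, and $(G,\G)$ satisfies one of (a)--(c) in Theorem \ref{gen}. The characteristic is 0, or a good prime not dividing $m_1\cdots m_d$. Put $D=\dim\Hom(\G,G)=\dim G+2\beta(G)$.

\subsection{Homomorphisms into proper subgroups}

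By Liebeck and Seitz \cite{LSe}, every proper closed subgroup of positive dimension lies in a parabolic subgroup, or in a member of one of finitely many explicitly listed classes of maximal subgroups $H$ with $H^\circ$ reductive. Denote this collection of reductive subgroups by $\mathcal M$. For $H\in\mathcal M$ and $\rho:\G\to H$, put
\[
D_H(\rho)=\kappa\dim H-\sum_{i=1}^d\dim C_H(\rho(x_i)).
\]

\begin{lem}\label{num}
We have $\beta(L)<\beta(G)$ for every proper Levi subgroup $L$; in particular $\beta(G)>0$. Also $D_H(\rho)<2\beta(G)$ for all $H\in\mathcal M$ and all $\rho:\G\to H$.
\end{lem}

\begin{proof}
Reeder \cite{Re} proved that an automorphism of order $m$ of a simple complex Lie algebra with root system $\Phi'$ has a fixed subalgebra of dimension at least $|\Phi'|/m$. The same bound follows for semisimple algebras, by considering orbits on the simple factors. It also holds in characteristic $p\nmid m$. Indeed, such an automorphism is conjugate to the product of a pinned automorphism and a commuting element of the torus, and lifting roots of unity to $\C$ does not change the dimension of its fixed space. Consequently
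\begin{equation}\label{crude}
D_H(\rho)\le\mu|\Phi_H|+\kappa r.
\end{equation}
By Lemma \ref{mono}, we may assume that $L$ is maximal, so $z(L)=1$. Reeder's bound and Theorem \ref{law} give $r+2N_m(\Phi_L)\ge1+|\Phi_L|/m$. So by (\ref{beta}),
\begin{equation}\label{crudeL}
2\beta(L)\le\mu|\Phi_L|+\kappa r+2-d.
\end{equation}
Finally, (\ref{lawineq}) shows that
\begin{equation}\label{conn}
D_H(\rho)\le2\beta(H^\circ)\quad\hbox{if }\rho(\G)\le H^\circ.
\end{equation}

Let $n_0$ be as in Table \ref{tab}. By \cite{LSe}, all the subgroups $L$ and $H$ have at most $n_0$ roots, apart from $B_4<F_4$. Put
\[
\Delta=2\beta(G)-\mu n_0-\kappa r=\kappa(|\Phi|-n_0)-\sum_{i=1}^d\phi(m_i),
\]
where $\phi(m)=r+2N_m(\Phi)-n_0/m$. The table lists the values of $\phi$ that we need. Its last column is a finite check, since $\phi(m)<r$ once $m$ reaches the Coxeter number.

\begin{table}[h]
\caption{Values of $\phi(m)$}\label{tab}
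\renewcommand{\arraystretch}{1.3}
$\begin{array}{c|cc|cccccccc}
\hline
G&n_0&|\Phi|-n_0&m=2&3&4&5&6&7&8&\ge9\\
\hline
E_8&128&112&56&37\frac13&28&22\frac25&18\frac23&17\frac57&14&<14\\
E_7&72&54&27&19&15&12\frac35&9&8\frac57&8&\le7\\
F_4&24&24&12&8&6&7\frac15&4&4\frac47&3&<4\\
E_6&48&24&&&&&4&5\frac17&4&<6\\
G_2&6&6&&&&&1&1\frac17&1\frac14&<2\\
\hline
\end{array}$
\end{table}

Each listed value of $\phi(m)$ is at most $\frac12(|\Phi|-n_0)$, with equality only for $m=2$. If $\G$ is not a triangle group then $\kappa\ge d/2$. Equality holds only for $g=0$ and $d=4$, in which case some $m_i>2$. So $\Delta>0$ for these groups, and $\Delta>2$ if $d\le1$. For triangle groups $\kappa=1$, and the table gives $\Delta>0$ except in the following cases allowed by (a)--(c):
\begin{equation}\label{exc}
E_7\hbox{ with }(2,3,7),\ (2,3,8)\hbox{ or }(2,4,5);\qquad F_4\hbox{ with }(2,3,7).
\end{equation}
By (\ref{crude}) and (\ref{crudeL}), it remains to treat $B_4<F_4$ and the cases (\ref{exc}).

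The subgroup $B_4$ is connected, and
\[
\beta(F_4)-\beta(B_4)=8\kappa-\sum_i\bigl(\lfloor11/m_i\rfloor-\lfloor3/m_i\rfloor\bigr).
\]
The summand is 4 for $m_i=2$, is 2 for $m_i=3,4,5$, and is at most 1 otherwise. So the difference is positive unless $\G$ is $(2,4,5)$ or $(2,5,5)$, and (\ref{conn}) applies.

Let $\G$ be $(2,3,7)$. For $k\le18$ we have $\dim A_k=1$ if $k\in\{6,12,14,18\}$, and $A_k=0$ otherwise. Hence $\beta(E_7)=4$ and $\beta(F_4)=2$. For the subgroups $L$ and $H^\circ$, the value of $\beta$ is at most 2 in $E_7$ and at most 1 in $F_4$. As $\G$ is perfect, (\ref{conn}) applies whenever $H/H^\circ$ is soluble. The remaining subgroups are $A_1^7.L_3(2)$ and $N_G(T)$ in $E_7$, and for these (\ref{crude}) gives $D_H(\rho)<8$.

Finally let $G=E_7$, with $\G$ equal to $(2,3,8)$ or $(2,4,5)$. Then $2\beta(G)=10$, and $\mu$ is $\frac1{24}$ or $\frac1{20}$. The bound (\ref{crudeL}) is less than 10. So is (\ref{crude}), unless $H=E_6T_1.2$, or $H=A_1D_6$ and $\G$ is $(2,4,5)$. In the first case the generator of odd order centralizes $T_1$, which improves (\ref{crude}) by 1 and gives $D_H(\rho)<10$. In the second case, rounding up Reeder's bounds gives $D_H(\rho)\le69-31-16-13=9$.
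\end{proof}

\begin{prop}\label{dense}
Let $X$ be an irreducible subvariety of $\Hom(\G,G)$. If the image of its geometric generic point is not Zariski dense in $G$, then $\dim X<D$.
\end{prop}

\begin{proof}
Let $\rho$ be the generic point. If its image lies in a proper parabolic subgroup, apply Theorem \ref{red} and Lemma \ref{num}. So assume that $\rho$ is $G$-irreducible. Then $\fg^\G=0$, by (\ref{cent}) and Lemma \ref{smooth}.

A finite group has only finitely many conjugacy classes of $G$-irreducible homomorphisms to $G$ \cite{Ma}. So if $\rho(\G)$ is finite, then $\dim X\le\dim G<D$.

Otherwise $\rho(\G)$ is conjugate into some $H\in\mathcal M$ defined over $\KK$. The $H$-module $\fh=\Lie H$ is self-dual. If $H$ has maximal rank, this is because the Killing form of $\fg$ is non-degenerate on $\fh$. If not, then by \cite{LSe} the group $H^\circ$ is semisimple with factors among $A_1$, $A_2$, $B_2$, $C_3$, $C_4$, $D_4$, $G_2$ and $F_4$, and the characteristic is very good for each of them.

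Thus $\G$ has no invariants on $\fh^*$. Weil's formula \cite{We} shows that the tangent space to $\Hom(\G,H)$ at $\rho$ has dimension $\dim H+D_H(\rho)$. Taking $G$-conjugates adds at most $\dim G-\dim H$. So $\dim X\le\dim G+D_H(\rho)<D$, by Lemma \ref{num}.
\end{proof}

\subsection{Proof of Theorems \ref{gen} and \ref{tri}}

We first bound the number of non-surjective homomorphisms $\G\to G(q)$. All varieties below lie in families of finite type over $\Z$, so the Lang--Weil estimates \cite{LW} are uniform in the characteristic.

By Larsen and Pink \cite[Theorem 0.5]{LP}, there is a representation of $G$ over $\Z$ with the following property. If $\Lambda$ is a finite subgroup of $G$ and every $\Lambda$-invariant subspace is $G$-invariant, then $(G^{F_1})'\le\Lambda\le G^{F_1}$ for some Frobenius endomorphism $F_1$.

Let $\mathcal B$ be the set of homomorphisms whose image preserves a subspace that is not $G$-invariant. It is constructible over $\Z$, and contains no homomorphism with dense image. By Proposition \ref{dense},
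\[
|\mathcal B(\F_q)|=O(q^{D-1}).
\]

The image of any other non-surjective homomorphism $\G\to G(q)$ is a subfield subgroup as above, defined over $\F_{q_1}$ with $q$ a proper power of $q_1$. Such an image has trivial centralizer in $G$. For each $q_1$ there are at most two choices of $F_1$ up to conjugacy. So these homomorphisms lie in
\[
O\bigl(|\Hom(\G,G^{F_1})|/|G^{F_1}|\bigr)=O\bigl(q_1^{2\beta(G)}\bigr)
\]
orbits of $G$, each with $O(q^{\dim G})$ points over $\F_q$. Summing over $q_1\le q^{1/2}$ gives $O(q^{D-\beta(G)}\log q)$. Since $\beta(G)>0$, the total number of non-surjective homomorphisms is $o(q^D)$.

It remains to show that $|\Hom(\G,G(q))|\ge cq^D$ for the relevant large $q$, with $c>0$ constant. Let $G_{sc}$ be the simply connected cover of $G$, and let $\widetilde X\subseteq G_{sc}^\ell$ be the preimage of $\Hom(\G,G)$. It is a finite \'etale cover of bounded degree, and its $\F_q$-points map into $\Hom(\G,G(q))$. By Lang--Weil, it suffices to find a geometrically irreducible component of $\widetilde X$ of dimension $D$ which is defined over $\F_q$.

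The number of geometric components of $\widetilde X$ is at most some $b$ independent of $p$. With $e=b!$, all of them are defined over $\F_{p^e}$. This proves Theorem \ref{gen}.

Now let $\G$ be a triangle group, and embed it as a lattice in $PSL_2(\mathbb R)$. Its generators lift to matrices with traces $\xi_i+\xi_i^{-1}$ and product $\pm1$, where $\xi_i=\exp(\pi\sqrt{-1}/m_i)$. After conjugation these have the form (\ref{mats}), with entries in $\Z[\xi_1,\xi_2,\xi_3]$. They generate a Zariski dense subgroup of $SL_2$. So after composing with the principal homomorphism $SL_2\to G_{sc}$, they have no invariants on $\fg$.

For all $p$ greater than some $p_0$, reduction modulo a prime above $p$ preserves this property. It also preserves the dimensions of the three classes, and the irreducibility of the 2-dimensional representation. If $q\equiv\pm1\pmod{2m_i}$ for each $i$, then the three traces lie in $\F_q$, so the reduced triple is conjugate into $SL_2(q)$. We obtain an $\F_q$-point of $\widetilde X$. By Weil's theorem \cite{We}, $\widetilde X$ is smooth of dimension $D$ at this point. The unique geometric component through it is therefore defined over $\F_q$, which proves Theorem \ref{tri}. \qed

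\end{document}
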